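# A resolvent proof of the Hermitian–Einstein theorem for analytically stable Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Zhang and X. Zhang proved that analytically stable Higgs bundles on certain non-compact Gauduchon manifolds admit Hermitian–Einstein metrics. We give a short proof based on one formula, for the Laplacian of $\log\det(1+th)$. If the approximate solutions $h$ degenerate, suitable resolvents $(1+th)^{-1}$ converge directly to a destabilizing projection. The same formula gives the estimates needed to construct the approximate solutions. Apart from textbook material, we quote only the Uhlenbeck–Yau regularity theorem for weakly holomorphic projections.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a connected non-compact Hermitian manifold of dimension $n$ which is Gauduchon, that is, $\partial\bar\partial\omega^{n-1}=0$. Integrals are taken against $\omega^n/n!$. On functions put
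$$P=i\Lambda_\omega\partial\bar\partial .$$
This is a real elliptic operator without zeroth-order term.

Let $(E,\bar\partial_E,\theta)$ be a Higgs bundle of rank $r$ with a Hermitian metric $H_0$. Unmarked norms refer to $H_0$. We write $H=H_0h$ for the metric $H_0(h\,\cdot,\cdot)$, and set
$$D''=\bar\partial_E+\theta,\qquad \Phi_H=i\Lambda_\omega\bigl(F_H+[\theta,\theta^{*_H}]\bigr).$$
For an endomorphism $u$ we have $D''u=\bar\partial_Eu+[\theta,u]$ and $|D''u|^2=|\bar\partial_Eu|^2+|[\theta,u]|^2$.

A saturated Higgs subsheaf $S\subset E$ is a subbundle off an analytic set, where it has an $H_0$-orthogonal projection $\pi_S$. Its analytic degree is
$$\deg S=\int_M\bigl(\operatorname{tr}(\pi_S\Phi_{H_0})-|D''\pi_S|^2\bigr).$$
The Higgs bundle is *analytically stable* if $\deg S/\operatorname{rk}S<\deg E/r$ whenever $0<\operatorname{rk}S<r$.

**Theorem 1.** *Let $\varphi\ge0$ be integrable on $M$. Suppose there is $A>0$ such that*
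$$\sup_M f\le A\Bigl(1+\int_M f\varphi\Bigr)\quad\text{whenever } 0\le f\in C_c^\infty(M)\text{ and } Pf\ge-\varphi. \tag{A}$$
*Suppose that $|\Phi_{H_0}|\le \hat B\varphi$ for a constant $\hat B$, and that $(E,\bar\partial_E,\theta)$ is analytically stable. Then there is a smooth metric $H=H_0h$ such that the trace-free part of $\Phi_H$ vanishes, and*
$$\det h=1,\qquad \sup_M\bigl(|h|+|h^{-1}|\bigr)<\infty,\qquad \int_M\bigl(|\bar\partial_Eh|^2+|[\theta,h]|^2\bigr)<\infty .$$

This contains the main theorem of Zhang and Zhang [ZZ, Theorem 1.1]. Their Assumption 1 requires $\sup f\le C_1B+C_2\int f\varphi$ for every bounded $f\ge0$ satisfying $Pf\ge-B\varphi$ weakly. Taking $B=1$ gives (A) with $A=\max(C_1,C_2)$. Their assumption also includes a Liouville property, which we do not need.

### Previous work

On compact Kähler manifolds, the existence of Hermitian–Einstein metrics on stable bundles is the Donaldson–Uhlenbeck–Yau theorem [D1, UY]. Li and Yau [LY] extended it to Gauduchon manifolds, and Hitchin [H] and Simpson [S] to Higgs bundles.

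Simpson also treated non-compact Kähler manifolds of finite volume. A Gauduchon version, assuming $|d\omega^{n-1}|\in L^2$, is in [ZZZ]. Mochizuki [M] allowed infinite volume, for Kähler manifolds and $\theta=0$. Zhang and Zhang [ZZ] adapted his argument to the present setting.

The proof in [ZZ] is the simplest proof of the full statement that I know. The later existence results of Wu and Zhang [WZ], for a different class of non-compact manifolds, use the same tools. The recent proof of the Donaldson–Uhlenbeck–Yau theorem by Wang, Yang and Yau [WYY] concerns compact manifolds.

### What is new

The contribution is the proof. Its main device is to use $\log\det(1+th)$ and the resolvent $(1+th)^{-1}$ at all scales $t>0$. The resulting estimates do not depend on $t$. At one scale they show that a rescaled limit of the approximate solutions is nonzero. At larger scales they show that its kernel destabilizes $E$. I have not found this argument in the literature.

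| Step | In [ZZ] | Here |
|---|---|---|
| Dirichlet problem | Quoted from heat-flow theory [D2, Z, ZZZ] | Proved from Lemma 2 and linear theory |
| Energy estimate | Quoted identity [NZ, ZZZ] in the two-variable functional calculus of $\log h$ | Lemma 2, proved by differentiating a matrix inverse |
| Use of the assumption on $M$ | An inequality for $\log\operatorname{tr}h$, extended distributionally across the boundary | Lemma 2 and a smooth cutoff |
| Destabilizing subsheaf | Quoted argument of [S, §5]: constant eigenvalues, a filtration, a weighted sum of degrees | One projection, obtained as a limit of resolvents |
| Gradient estimate | Bochner inequality for $h^{-1}\partial_{H_0} h$ | Rescaling the linear gradient estimate |

Several ideas are borrowed. Exhaustion by Dirichlet solutions and the sign of the boundary term come from [M, ZZ]. Taking the kernel of a rescaled limit is the idea of [UY], where fractional powers of $h$ are used. Lemma 3 and the use of a subharmonic distance between metrics follow Donaldson [D1]. A perturbation that is affine in the metric, similar to (5) below, appears in [WYY].

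### What is quoted

We use standard linear elliptic theory [GT] and the following result, which is also used in [S, M, ZZZ, ZZ].

**Regularity theorem** (Uhlenbeck–Yau [UY]; see also [P]). *Let $\pi\in W^{1,2}_{\rm loc}(\operatorname{End}E)$ satisfy $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial_E\pi=0$ almost everywhere. Then the local holomorphic sections $v$ with $\pi v=v$ a.e. form a saturated coherent subsheaf $S\subset E$, and $\pi=\pi_S$ a.e.*

The sources work on a compact manifold, but the result and its proof are local, as [P] makes explicit. The sheaf $S$ is the saturation of the sheaf constructed there. No result of [S, M, Z, ZZZ, ZZ] is used below.

## 2. The formula

Write $\Lambda=\Lambda_\omega$ and put
$$K_H=\Phi_H-\tfrac1r(\operatorname{tr}\Phi_{H_0})\operatorname{Id},\qquad K_0=K_{H_0}.$$
Then $K_H$ is $H$-self-adjoint and $\operatorname{tr}K_0=0$. We shall solve $K_H=0$.

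For a metric $G$ let $D'_G=\partial_G+\theta^{*_G}$. The operators $D''$ and $D'_G$ act as derivations on $\operatorname{End}E$-valued forms. Commutators have zero trace, so $\operatorname{tr}\circ D''=\bar\partial\circ\operatorname{tr}$.

If $H=Gh$, then $D'_H=D'_G+h^{-1}(D'_Gh)$ on $E$. This gives the usual formulas
$$K_H-K_G=i\Lambda D''(h^{-1}D'_Gh),\qquad P\log\det h=\operatorname{tr}(K_G-K_H). \tag{1}$$
If $u,\alpha,\beta$ are $G$-self-adjoint and $\alpha,\beta>0$, then
$$-i\Lambda\operatorname{tr}\bigl(\alpha\,D''u\wedge\beta\,D'_Gu\bigr)=\bigl|\alpha^{1/2}(D''u)\beta^{1/2}\bigr|_G^2. \tag{2}$$
To check (2), choose coordinates with $\omega=i\sum dz^k\wedge d\bar z^k$ at a point. If $D''u=\sum(B_k\,d\bar z^k+T_k\,dz^k)$, then $D'_Gu=\sum(B_k^*\,dz^k-T_k^*\,d\bar z^k)$. Both sides equal $\sum\operatorname{tr}(\alpha B_k\beta B_k^*+\alpha T_k\beta T_k^*)$.

**Lemma 2.** *Let $G$ and $H=Gh$ be metrics, and let $t>0$ be a constant. Put $p=(1+th)^{-1}$ and $q=1-p$, so that $0<p,q<1$. Then*
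$$P\log\det(1+th)=\operatorname{tr}\bigl(q(K_G-K_H)\bigr)+\bigl|p^{-1/2}(D''p)\,q^{-1/2}\bigr|_G^2. \tag{3}$$

*Proof.* Since $K_{tH}=K_H$, we may take $t=1$. Let $\gamma=h^{-1}D'_Gh$. From $q=ph$ and $D'_Gq=p(D'_Gh)p$ we get
$$\partial\log\det(1+h)=\operatorname{tr}(p\,D'_Gh)=\operatorname{tr}(q\gamma),\qquad \gamma=q^{-1}(D'_Gq)p^{-1}.$$
The Higgs term contributes nothing to the first trace, because $p$ commutes with $h$. Apply $-i\Lambda\bar\partial$ to the first equation and substitute the second:
$$P\log\det(1+h)=-\operatorname{tr}(q\,i\Lambda D''\gamma)-i\Lambda\operatorname{tr}\bigl(p^{-1}D''q\wedge q^{-1}D'_Gq\bigr).$$
Now use (1), (2) and $D''q=-D''p$. ∎

Geometrically, (3) is the trace of the classical Gauss–Codazzi equation for the diagonal subbundle of $(E,G)\oplus(E,tH)$.

We also use (3) to compare two metrics. If $\lambda_1,\dots,\lambda_r$ are the eigenvalues of $h=G^{-1}H$, put
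$$\sigma(G,H)=\log\det\frac{1+h}{2}-\frac12\log\det h=\sum_l\log\cosh\bigl(\tfrac12\log\lambda_l\bigr)\ge0 .$$
For metrics uniformly equivalent to $H_0$, this is comparable to $|G-H|^2$. By (1) and (3),
$$P\sigma(G,H)\ge\tfrac12\operatorname{tr}\bigl((h-1)(h+1)^{-1}(K_G-K_H)\bigr). \tag{4}$$

## 3. The Dirichlet problem

Let $X\subset M$ be a compact domain with smooth boundary. Every component of $X$ has non-empty boundary, since $M$ is connected and non-compact. Choose a constant $c$ such that $a:=c-K_0$ is positive definite on $X$. For $0\le\tau\le1$ consider
$$K_H=\tau(c-ah),\qquad H=H_0h. \tag{5}$$
At $\tau=1$ this has the solution $h=1$. Note that $ah$ is $H$-self-adjoint and positive, because $hah$ is $H_0$-self-adjoint and positive.

**Lemma 3.** *Let $h_j$ be smooth solutions of (5) on $X$ with parameters $\tau_j\to\tau$. Suppose they converge uniformly to a positive definite limit. Then they converge in $C^\infty_{\rm loc}$ in the interior of $X$. If $h_j=1$ on $\partial X$ for all $j$, they converge in $C^\infty(X)$.*

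*Proof.* Work in a local frame over a closed unit coordinate ball $V$. In the boundary case, let $V$ be a half-ball with its flat face on $\partial X$. By (1), the equation has the form
$$Ph_j=Q(x,\tau_j,h_j,\nabla h_j),$$
where $P$ acts entrywise, and $Q$ is smooth and polynomial of degree at most two in $\nabla h_j$. Thus $|Ph_j|\le C(1+|\nabla h_j|^2)$.

For $x\in V$ and $0<\rho\le1-|x|$, the linear gradient estimate gives
$$|\nabla h_j(x)|\le C\Bigl(\rho^{-1}\operatorname*{osc}_{V\cap B_\rho(x)}h_j+\rho\sup_{V\cap B_\rho(x)}|Ph_j|\Bigr). \tag{6}$$
This follows by scaling from [GT, Theorems 9.11 and 9.13] and Sobolev embedding. In the boundary case it uses that $h_j$ is constant on the flat face.

Let $x_j$ maximize $(1-|x|)|\nabla h_j(x)|$ on $V$, and put $N_j=|\nabla h_j(x_j)|$. Suppose these maxima tend to infinity along a subsequence. Fix $\varepsilon>0$ and take $\rho=\varepsilon/N_j$. For large $j$ we have $\rho\le(1-|x_j|)/2$, so $|\nabla h_j|\le2N_j$ on $V\cap B_\rho(x_j)$. Dividing (6) by $N_j$ gives
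$$1\le C\Bigl(\varepsilon^{-1}\operatorname*{osc}_{V\cap B_\rho(x_j)}h_j+\varepsilon(4+N_j^{-2})\Bigr),$$
with $C$ independent of $j$ and $\varepsilon$. The oscillation tends to zero, since the $h_j$ are equicontinuous. Hence $1\le4C\varepsilon$, which is false for small $\varepsilon$.

So $\nabla h_j$ and $Ph_j$ are locally uniformly bounded. The $L^p$ estimates give local $C^{1,\alpha}$ bounds, and the Schauder estimates then bound all derivatives. Together with uniform convergence, this proves the lemma. ∎

**Proposition 4.** *There is a smooth metric $H=H_0h$ on $E|_X$ with $K_H=0$, $\det h=1$ and $h|_{\partial X}=1$.*

*Proof.* Let $T$ be the set of $\tau\in[0,1]$ for which (5) has a smooth solution with $h|_{\partial X}=1$. We know that $1\in T$. Comparison with the solution of $Pw=-1$, $w|_{\partial X}=0$, shows that for constants $b\ge0$,
$$Pf\ge-b\quad\Longrightarrow\quad \max_Xf\le\max_{\partial X}f+C_Xb. \tag{7}$$
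Constants in this proof may depend on $X$, but not on $\tau$ or on the solution.

*Bounds.* Apply (3) with $G=H_0$ and $t=1$. Since $a$ and $hq$ are positive,
$$P\log\det(1+h)\ge\operatorname{tr}\bigl(q(K_0-\tau c)\bigr)+\tau\operatorname{tr}(a\,hq)\ge-C.$$
By (7), $h\le C$. Then (1) and (5) give $|P\log\det h|\le C\tau$, so $|\log\det h|\le C\tau$ by (7). Thus $C^{-1}\le h\le C$, and $\det h=1$ if $\tau=0$.

*$T$ is closed.* Let $h,h'$ be solutions for $\tau,\tau'$, and put $k=h^{-1}h'$. Then
$$K_H-K_{H'}=\tau\,ah(k-1)+(\tau-\tau')(c-ah').$$
Both $ah$ and $(k-1)^2(k+1)^{-1}$ are $H$-self-adjoint and nonnegative, so their product has nonnegative trace. Hence (4) gives $P\sigma(H,H')\ge-C|\tau-\tau'|$. By (7),
$$|h-h'|^2\le C|\tau-\tau'|.$$
Solutions with convergent parameters therefore converge uniformly, and Lemma 3 applies.

*$T$ is open.* Consider the map $h\mapsto h\bigl(K_{H_0h}-\tau(c-ah)\bigr)$. It sends positive $H_0$-self-adjoint $C^{2,\alpha}$ sections with boundary value $1$ to $H_0$-self-adjoint $C^\alpha$ sections.

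Write a variation of $h$ as $h\xi$, where $\xi$ is $H$-self-adjoint and vanishes on $\partial X$. By (1) with $G=H$, the derivative at a solution is
$$h\xi\longmapsto h\bigl(i\Lambda D''D'_H\xi+\tau\,ah\,\xi\bigr).$$
Its principal part is the scalar operator $-P$, so it is Fredholm of index zero. If $h\xi$ lies in its kernel, then (2) gives
$$\tfrac12P\operatorname{tr}\xi^2=-i\Lambda\bar\partial\operatorname{tr}(\xi D'_H\xi)=|D''\xi|_H^2+\tau\operatorname{tr}(\xi\,ah\,\xi)\ge0 .$$
Thus $\xi=0$ by (7), and the derivative is invertible. The implicit function theorem and Schauder regularity give smooth solutions for nearby $\tau$.

It follows that $0\in T$. ∎

## 4. Proof of Theorem 1

Multiplying $\varphi$ by a positive constant preserves (A), with a different $A$. We may therefore assume $\sqrt r\,|K_0|\le\varphi$. Then
$$|\operatorname{tr}(uK_0)|\le\varphi\qquad\text{whenever }0\le u\le1 .$$
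Exhaust $M$ by compact smooth domains $X_1\Subset X_2\Subset\cdots$, using regular sublevel sets of a smooth proper function $M\to[0,\infty)$. Let $H_j=H_0h_j$ be the metric on $X_j$ given by Proposition 4.

### Step 1. Estimates at every scale

Fix $j$ and $t>0$. Put $f=\log\det(1+th_j)$ and $p=(1+th_j)^{-1}$. Since $\operatorname{tr}K_0=0$ and $0<1-p<1$, formula (3) gives
$$Pf\ge|p^{-1/2}D''p|^2-\operatorname{tr}(pK_0)\ge-\varphi. \tag{8}$$

The function $s\mapsto\log(1+te^s)$ is convex and $\det h_j=1$. Hence $u=f-r\log(1+t)$ is nonnegative. It vanishes on $\partial X_j$, so its outward normal derivative satisfies $\partial_\nu u\le0$.

Put $\Omega=\omega^{n-1}/(n-1)!$ and $d^c=\frac i2(\bar\partial-\partial)$. The Gauduchon condition says $dd^c\Omega=0$, and pointwise $d^cu\wedge\Omega=\frac12{*du}$. By Stokes' theorem,
$$\int_{X_j}Pf=\int_{X_j}d\bigl(d^cu\wedge\Omega-u\,d^c\Omega\bigr)=\frac12\int_{\partial X_j}\partial_\nu u\,dS\le0 .$$
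Integrating (8) and using $p<1$, we obtain, for all $j$ and all $t>0$,
$$\int_{X_j}|D''p|^2\le\int_{X_j}|p^{-1/2}D''p|^2\le\int_{X_j}\operatorname{tr}(pK_0)\le\int_M\varphi. \tag{9}$$

### Step 2. Choice of scale

The maximum of $\log\det(1+th_j)$ on $X_j$ increases continuously from $0$ to $\infty$ with $t$. Choose $t_j>0$ so that
$$g_j=t_jh_j,\qquad f_j=\log\det(1+g_j)\qquad\text{satisfy}\qquad\max_{X_j}f_j=2A+2 .$$
Then $0<g_j\le e^{2A+2}$. Since $\det g_j=t_j^r$, the numbers $t_j$ are bounded too.

With $p=(1+g_j)^{-1}$ we have $D''g_j=-(1+g_j)(D''p)(1+g_j)$. So (9) gives
$$\int_{X_j}|D''g_j|^2\le C, \tag{10}$$
with $C$ independent of $j$.

A self-adjoint endomorphism $v$ satisfies $|\partial_{H_0}v|=|\bar\partial_Ev|$, so $D''v$ controls its full covariant derivative. Thus $g_j$ is bounded in $W^{1,2}_{\rm loc}$. By Rellich's theorem, after passing to a subsequence,
$$t_j\to t_\infty\ge0,\qquad g_j\to g\quad\text{in }L^2_{\rm loc}\text{ and a.e.}$$
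The limit satisfies $g\ge0$ and $\det g=t_\infty^r$.

### Step 3. Stability forces $t_\infty>0$

Suppose $t_\infty=0$. Then $\ker g\ne0$ almost everywhere. We show that this kernel destabilizes $E$.

*The limit $g$ is not zero.* Mollify $s\mapsto\max(s-1,0)$ to obtain a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le\frac12$ and $\chi(s)=s-1$ for $s\ge\frac32$. Then $0\le\chi'\le1$, and (8) gives
$$P\chi(f_j)\ge\chi'(f_j)Pf_j\ge-\varphi .$$
On $\partial X_j$ we have $f_j=r\log(1+t_j)\to0$. So for large $j$ the function $\chi(f_j)$ vanishes near $\partial X_j$, and extends by zero to an element of $C_c^\infty(M)$. Its maximum is $2A+1$. Hence (A) gives
$$\int_M\chi(f_j)\,\varphi\ge1 .$$
By dominated convergence, $\int_M\chi(\log\det(1+g))\,\varphi\ge1$. Thus $g\ne0$ on a set of positive measure.

*The kernel of $g$ destabilizes.* Let $\pi$ be the $H_0$-orthogonal projection onto $\ker g$. Almost everywhere,
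$$\pi=\lim_{k\to\infty}(1+kg)^{-1}=\lim_{k\to\infty}\lim_{j\to\infty}(1+kg_j)^{-1}.$$
All these endomorphisms lie between $0$ and $1$, so the limits also hold in $L^2_{\rm loc}$. Choose $j(k)\to\infty$ such that
$$p_k=(1+kg_{j(k)})^{-1}\longrightarrow\pi$$
in $L^2_{\rm loc}$, and pass to a subsequence that converges a.e.

Each $p_k$ satisfies (9), with $j=j(k)$ and $t=kt_{j(k)}$. Therefore $\pi\in W^{1,2}_{\rm loc}$, and $D''p_k\to D''\pi$ weakly in $L^2_{\rm loc}$. Pass to the limit in (9), using lower semicontinuity on each fixed $X_m$ for the first integral and dominated convergence for the third. Letting $m\to\infty$ gives
$$\int_M|D''\pi|^2\le\int_M\operatorname{tr}(\pi K_0). \tag{11}$$

The second integral in (9) shows that $\pi$ is weakly holomorphic. Indeed, $p_k^{1/2}\to\pi$ boundedly and a.e., so on each $X_m$,
$$\|(1-\pi)D''p_k\|_{L^1}\le\|(1-\pi)p_k^{1/2}\|_{L^2}\,\|p_k^{-1/2}D''p_k\|_{L^2}\longrightarrow0 .$$
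Hence $(1-\pi)D''\pi=0$. Separating types,
$$(1-\pi)\bar\partial_E\pi=0,\qquad(1-\pi)\theta\pi=0 .$$
By the first equation and the regularity theorem, $\pi=\pi_S$ for a saturated coherent subsheaf $S$. By the second, $S$ is $\theta$-invariant.

Since $M$ is connected, $\operatorname{rk}S=\dim\ker g$ almost everywhere. This rank is positive because $\det g=0$. It is less than $r$ because $g\ne0$ on a set of positive measure. But (11) says
$$\deg S-\frac{\operatorname{rk}S}{r}\deg E=\int_M\bigl(\operatorname{tr}(\pi K_0)-|D''\pi|^2\bigr)\ge0,$$
which contradicts stability.

### Step 4. Convergence

Since $t_\infty>0$, the endomorphisms $h_j=g_j/t_j$ converge in $L^2_{\rm loc}$ to $h=g/t_\infty$. The bound on $g_j$, the equation $\det h_j=1$ and (10) give
$$C^{-1}\le h_j\le C,\qquad\int_{X_j}|D''h_j|^2\le C, \tag{12}$$
with $C$ independent of $j$.

By (4), $P\sigma(H_j,H_l)\ge0$. For $j,l>m$, the local maximum principle [GT, Theorem 9.20] therefore gives
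$$\sup_{X_m}\sigma(H_j,H_l)\le C_m\int_{X_{m+1}}\sigma(H_j,H_l)\le C'_m\int_{X_{m+1}}|h_j-h_l|^2 .$$
So $h_j$ converges locally uniformly. By Lemma 3 with $\tau_j=0$, it converges in $C^\infty_{\rm loc}(M)$.

The limit $H=H_0h$ is smooth and satisfies $K_H=0$ and $\det h=1$. In particular, the trace-free part of $\Phi_H$ vanishes. By (12) and Fatou's lemma, $h$ and $h^{-1}$ are bounded and $\int_M|D''h|^2<\infty$. This proves Theorem 1. ∎
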